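# Who Should Burn the Money? Optimal Signals for Deterrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theories of deterrence compare particular ways of signaling resolve. I optimize over all signaling protocols in Fearon's model, allowing any communication, any mediator, money burning by both sides, and audience costs up to any cap. Every protocol obeys a deterrence budget, which burning money redistributes and audience costs enlarge. When a rule can condition on the defender's resolve, an escalation ladder in which the challenger burns money first is optimal, for all distributions of valuations and any weight on war. The same pattern of deterrence and war arises in an equilibrium with no commitment. When resolve is unverifiable and burning money is the only instrument, two rounds of uncommitted signaling match or beat every law or algorithm, for every defender type, if the challenger's valuation has a nonincreasing density. For every other distribution this can fail. With large audience costs, a ladder attains the highest possible defender payoff and the lowest possible probability of war at once.

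## 1. Introduction

In October 1994, Iraq moved Republican Guard divisions toward Kuwait, and the United States answered with a deployment of its own. In March 1996, China fired missiles into the waters off Taiwan, and two American carrier groups were sent to the area. In the winter of 2021–22, Russia massed troops on Ukraine's borders, and the United States said that it would defend NATO territory but would not fight in Ukraine. In each crisis the challenger made the first costly move, and the other side chose its posture afterward.

In the canonical model of signaling resolve, only the defender signals (Fearon 1997). It can burn money, or it can create audience costs that it pays if it backs down. Fearon found that audience costs give the defender a higher payoff and also more war. Sawada, Boleslavsky, Ramsay, and Shadmehr (2026) propose a third method. Before learning its resolve, the defender adopts a rule that ties its burning to that resolve. With two defender types and small audience costs, this rule raises the defender's payoff and lowers the risk of war relative to audience costs.

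These comparisons leave two questions open. What is the best way to signal among all possible ways? And what is a rule worth if it cannot observe resolve and must rely on what the leader reports?

I first show that deterrence is in limited supply. A challenger can always ignore every message and attack, and this option bounds how often it can be deterred. The bound takes the form of a budget. Talk, mediation, and burned money only move the budget among defender types. Audience costs enlarge it, even if they are never paid and never cause a war.

The best way to spend the budget is an *escalation ladder*. The challenger picks a rung and pays its cost. The defender stands firm if its valuation exceeds a cutoff for that rung, and it creates audience costs only in that case. The challenger attacks only defenders that do not stand firm. With the commitment power assumed by Sawada et al., an explicit ladder is optimal among all protocols. This holds for every distribution of the defender's valuation, every continuous distribution of the challenger's, every cap on audience costs, and every weight on avoiding war.

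Ladders also enforce themselves. The optimal pattern of deterrence and war is an equilibrium outcome of the game in which the challenger signals, the defender signals, and nobody commits to anything. A rule that observes resolve saves the defender its signaling bill and adds nothing else.

A burning rule that cannot observe resolve may add nothing at all. Suppose the challenger's valuation has a nonincreasing density, as with the uniform and exponential distributions. Then for any such rule there is an uncommitted ladder that is at least as good for every defender type and produces no more war. For every other distribution, there is a two-type model in which some rule is strictly better for both types.

Finally, Fearon's tradeoff between deterrence and peace depends on the order of moves. With large audience costs, letting the challenger signal first gives every defender type its highest possible payoff at the lowest possible probability of war. In the example of Section 7, the probability of war falls from 18 to 4 percent while the defender's payoff rises.

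The main contribution is to solve the design problem raised by Sawada et al., who build on Boleslavsky and Shadmehr (2023). Seeking conclusions that hold in every game form follows Banks (1990) and Fey and Ramsay (2011). Fearon (1994) and Slantchev (2005) study particular games in which both sides escalate, and the ladder metaphor is Kahn's (1965). Here the form of escalation is derived as an optimum.

The secondary contribution is to identify when a receiver's burned money replaces a sender's commitment. Several of the tools come from earlier work. The budget extends the envelope argument of Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017), who show that screening a receiver without payments cannot change its probability of acting beyond what a public experiment can. Priced menus of experiments appear in Bergemann, Bonatti, and Smolin (2018) and, with thresholds, in Liu, Shen, and Xu (2021). Their sellers commit and maximize revenue. The majorization condition behind Proposition 4 parallels that of Saeedi and Shourideh (2020) for ratings. The role of hazard rates in burning money is due to Hartline and Roughgarden (2008) and Condorelli (2012). Liu and Yu (2024) show how a mediator can use rare, large burns, a device I borrow in Lemma 3. Kolotilin and Li (2021) make persuasion credible through voluntary transfers in a repeated relationship. The ladder needs neither transfers nor repetition.

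## 2. Commitment, Verification, and the Order of Moves

Two features of a signaling institution matter below.

**Verification.** A law can tie an alert level to observable events. Resolve, however, is how much a government cares about the issue, and often only the government knows it. A law that takes the leader's assessment as its input can be perfectly binding and still be fed a false assessment. I therefore distinguish rules that observe resolve from rules that observe a report.

**Conditional responses.** A leader can wait to see how far the adversary mobilizes before making a public threat. This requires no law. It requires only that the defender have time to signal before an attack, which Fearon's model already assumes.

## 3. Model

A defender holds an object that a challenger wants. After a signaling phase, the challenger decides whether to attack. An attacked defender fights or backs down. Payoffs are those of Fearon (1997) and Sawada et al. (2026), except that both instruments are available together and the challenger may also burn money.

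Formally, let $a=1$ denote an attack and $b=1$ a decision to fight. The defender and the challenger receive, respectively,

$$
(1-a)\omega+a\,[\,b(p\omega-c_d)-(1-b)t\,]-s
\qquad\text{and}\qquad
a\,[\,(1-pb)v-bc_c\,]-m. \tag{1}
$$

Here $\omega,v\ge0$ are independent private valuations, $p\in(0,1)$ is the defender's chance of winning a war, and $c_d,c_c>0$ are the costs of war. The amounts burned are $s,m\ge0$. The audience cost $t$ lies in $[0,T]$.

The valuation $v$ has a continuous CDF $F$ with $F(0)=0$. The defender's type is a rank $i$, uniform on $(0,1)$, and $\omega(i)$ is nondecreasing and integrable. This covers every distribution with a finite mean, including two-point distributions. Unless another random variable is indicated, $\mathbb E$ is the expectation over $i$.

An attacked defender fights when $b_t(i):=\mathbf 1\{p\omega(i)-c_d\ge -t\}$ equals one. Let $\mu_t=\mathbb E[b_t]$. Call a type *resolved* if $b_0=1$, and assume $0<\mu_0<1$. Then $\Delta=\mu_T-\mu_0$ is the mass of unresolved types whose hands can be tied.

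A *protocol* gives each player a set of plans for the signaling phase. It maps each pair of plans into a lottery over $(s,m,t)$ and over what each player observes. I require only that the defender learn $t$ and that the challenger have a plan that guarantees $m=0$. Protocols may involve many rounds, private messages, mediators, and binding rules. A protocol is *one-sided* if the challenger has only one plan.

With *verifiable resolve*, the protocol assigns a plan to each defender type, as in Sawada et al. With *unverifiable resolve*, each type chooses its own plan. The weakest institution I consider is the *escalation game*, which has no commitment and no mediator:

1. Each player learns its type.
2. The challenger publicly sends a message and burns $m$.
3. The defender publicly sends a message, burns $s$, and chooses $t$.
4. The challenger chooses $a$.
5. If attacked, the defender chooses $b$.

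Upper bounds below hold in every Bayesian Nash equilibrium, where all types $v\ge0$ optimize, strategies are measurable, and payoffs are finite. The equilibria that I construct in the escalation game are perfect Bayesian. Unlike Sawada et al., I allow free messages and do not impose the D1 refinement.

The designer maximizes

$$J=\text{the defender's ex ante payoff}-\kappa\Pr(\text{war}),$$

where $\kappa\ge0$ is any additional weight on peace. I use the following notation:

$$
w=(p\omega-c_d)_+,\quad \delta=\omega-w,\quad \alpha=1-pb_0,\quad \bar v=\frac{c_c}{1-p},\quad r=\bar v\,b_0,\quad v_0=\frac{c_c\mu_0}{1-p\mu_0}.
$$

With untied hands, an attack gives the defender $w$ and the challenger $\alpha(v-r)$. Thus $\delta$ is the defender's gain from deterrence. Challengers above $\bar v$ are undeterrable, and those below $v_0$ are deterred by the prior alone. The defender's *net payoff* is its payoff minus $w$, and $J_0=\mathbb E[w]-\kappa\mu_0$.

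In an equilibrium, $x(i,v)$ denotes the probability of no attack, and $X(i)=\int x(i,v)\,dF(v)$. Propositions 5 and 7 use one further assumption.

**Assumption 1.** The valuation $\omega$ has CDF $G$ and a positive density $g$ on an interval that starts at zero. Its inverse hazard rate is $h=(1-G)/g$.

## 4. The Deterrence Budget and Its Optimal Use

The challenger's equilibrium payoff rises with $v$ at a rate equal to its chance of obtaining the object. If it were deterred too often, its payoff would fall below that of attacking blindly.

**Proposition 1 (The Deterrence Budget).** *In every equilibrium of every protocol, challengers with $v>\bar v$ attack with probability one, and*

$$
\int_0^v\mathbb E[\alpha\,x(\cdot,z)]\,dz\le c_c\mu_T+p\Delta v\qquad\text{for all }v\le\bar v. \tag{2}
$$

*If $\Delta=0$, then (2) holds with equality at $v=\bar v$.*

When no hands can be tied, the left side of (2) at $\bar v$ is the same under silence, under full revelation, and under any mediator. Design can then change only who receives the deterrence.

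A *ladder* is a nondecreasing function $V:(0,1)\to[0,\bar v]$. Under it, type $i$ deters exactly the challengers with $v\le V(i)$. A ladder is *feasible* if

$$
\mathbb E[\alpha\min\{V,v\}]\le c_c\mu_T+p\Delta v\ \text{ for all }v\le\bar v,
\qquad\text{and}\qquad \mathbb E[\alpha V]\ge c_c\mu_0. \tag{3}
$$

The first condition is the budget. The second says that the ladder uses at least as much of it as silence does. Define a toll for the challenger and a price for the defender:

$$
m(v)=\mathbb E\big[\alpha(V-r)\mathbf 1\{V<v\}\big],\qquad
\sigma(v)=\sup\{\delta(i):V(i)<v\}, \tag{4}
$$

with $\sup\emptyset=0$.

**Proposition 2 (Escalation Ladders).** *Let $V$ be a feasible ladder.*

- *(a) With verifiable resolve, some protocol implements $V$. Only resolved types fight, and the defender pays no sunk or audience cost.*
- *(b) If $\mu_T<1$ or $V\equiv\bar v$, the escalation game has an equilibrium with the same attacks and wars. Challenger $v$ announces $v$ and burns $m(v)$. Types with $V(i)\ge v$ stand firm, burn $\sigma(v)$, set $t=T$, and are not attacked. The others set $s=t=0$ and are attacked.*

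I call the equilibrium in (b) the *ladder equilibrium* of $V$. The toll stops the challenger from exaggerating its valuation in order to make more defenders yield. The price stops defenders below the cutoff from standing firm. Some defenders who stand firm may be bluffing, but too few to make an attack worthwhile.

It remains to choose the ladder. Define $i^\dagger\in(0,1]$ by $\int_{i^\dagger}^1\alpha\,di=p\Delta$. Given a nondecreasing index $\rho(i)\ge0$, call a ladder $V$ a *$\rho$-ladder* if, for some $\lambda\ge0$,

$$
\begin{aligned}
&V(i)=\bar v\ \text{ for } i>i^\dagger,\\
&V(i)\in\arg\max_{z\in[0,\bar v]}\{\rho(i)F(z)-\lambda z\}\ \text{ for } i\le i^\dagger,\\
&\int_0^{i^\dagger}\alpha V\,di=c_c\mu_T.
\end{aligned}\tag{5}
$$

**Proposition 3 (The Optimal Protocol).** *Suppose resolve is verifiable, and let $\rho=(\delta+\kappa b_0)/\alpha$. A $\rho$-ladder $V$ exists and is feasible. Implemented as in Proposition 2(a), it maximizes $J$ over all protocols and equilibria. The maximum is*

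$$J_0+\mathbb E\big[(\delta+\kappa b_0)F(V)\big].$$

*The same attacks and wars occur in an equilibrium of the escalation game.*

The index $\rho$ is the value of deterrence per unit of budget, and $\lambda$ is the budget's shadow price. The highest types receive full deterrence out of the term $p\Delta v$ in (2). The rest share $c_c\mu_T$. No defender is locked into a war that it would otherwise avoid, even when $\kappa=0$.

If $F$ is linear or convex on $[0,\bar v]$, then $V=\bar v\,b_T$ satisfies (5): every type that could be made to fight deters every deterrable challenger. When $\Delta=0$, this is the full separation of Sawada et al., which is then optimal among all protocols, apart from the cost of their smallest signal.

In other cases full separation can be beaten. Take $p=c_c=c_d=1/2$, $T=\kappa=0$, defender valuations $0.9$ and $1.1$, and $v$ exponential with mean one. These values satisfy their convexity assumption. Yet shifting budget from the high type to the low type raises the payoff at the rate $0.9-2.1\exp(-1)>0$.

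## 5. Burning Money and the Redundancy of Commitment

Now let $T=0$ and suppose resolve is unverifiable. The defender can still bind itself to a rule that turns its private report into random messages and random burns. It can also adopt a rule that binds only with some probability. All such rules are protocols.

**Proposition 4 (When Commitment Is Redundant).** *Suppose $T=0$ and resolve is unverifiable.*

- *(a) Let $F$ be concave on $[0,\bar v]$. For every equilibrium of every protocol, the escalation game has a ladder equilibrium in which a defender with any given valuation earns weakly more and is attacked weakly less often. In particular, war is weakly less likely.*
- *(b) Suppose $F$ is not concave on $[0,\infty)$. Then there is a two-type model in which some protocol gives both types strictly more than every equilibrium of the escalation game.*

A rule that takes reports can give a defender type a lottery over how many challengers it deters. When $F$ is concave, a sure cutoff delivers the same deterrence from no more budget, and the challenger's toll makes sure cutoffs enforceable. When $F$ is not concave, lotteries can have value.

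Part (a) does not depend on the form of (1). I prove it for the general payoffs in Appendix A, which let strength and the costs of war vary with the defender's type.

The next result gives the optimal value for all $F$ when the hazard rate of $\omega$ is nondecreasing, as it is for any log-concave density. Let $h_j=\mathbb E[h\mid b_0=j]$ for $j\in\{0,1\}$, and define

$$\Phi(v)=F(v)\big[h_0-(h_0-h_1)v/\bar v\big].$$

Write $\operatorname{cav}\Phi$ for its concave envelope on $[0,\bar v]$, as in Kamenica and Gentzkow (2011).

**Proposition 5 (Burning Money with Light-Tailed Resolve).** *Suppose Assumption 1 holds, $h$ is nonincreasing, $T=0$, and resolve is unverifiable. The supremum of the defender's ex ante payoff over all protocols is*

$$\mathbb E[w]+(1-p\mu_0)\operatorname{cav}\Phi(v_0).$$

*If $F$ is concave on $[0,\bar v]$, sending no signal at all attains it.*

With uniform valuations on both sides, for example, no burning rule based on reports gives the defender more ex ante than silence does. Any gain beyond that requires verification.

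## 6. Audience Costs

### 6.1 Large Audience Costs

Suppose every type can tie its hands, as Fearon assumed. In his game, an unresolved defender that does so must fight the challengers it fails to deter. Reversing the order of moves removes this cost.

**Proposition 6 (Large Audience Costs).** *Suppose $\mu_T=1$. The escalation game has the following equilibrium. Challengers with $v\le\bar v$ burn nothing, face tied hands, and do not attack. Challengers with $v>\bar v$ burn $(1-\mu_0)\bar v$, face untied hands, and attack. Type $i$ earns $w(i)+\delta(i)F(\bar v)$. No protocol, even with verifiable resolve, gives more to a positive mass of types or has a lower probability of war.*

The toll equals what the marginal challenger $\bar v$ gains from facing untied hands, so only undeterrable challengers pay it. The defender therefore learns whether its threat will work before making it.

### 6.2 Limited Audience Costs

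Proposition 3 covers every cap when resolve is verifiable. With unverifiable resolve and a nonincreasing hazard rate, the same construction applies with a different index.

**Proposition 7 (Any Cap with Heavy-Tailed Resolve).** *Suppose Assumption 1 holds, $h$ is nondecreasing, and resolve is unverifiable. Let $V$ be a $\rho$-ladder for $\rho=h+\kappa b_0/(1-p)$. Its ladder equilibrium maximizes $J$ over all protocols if $T=0$, or $F(\bar v)=1$, or $\kappa\ge p\,h(c_d/p)$. In all cases, no protocol improves on it by more than $(1-F(\bar v))\mu_TT$.*

Here a protocol can beat the ladder only by forcing unresolved types to fight undeterrable challengers. Such wars screen defenders more cheaply than burned money does. A designer who puts enough weight on peace rejects them.

## 7. Probability of War

Some wars cannot be avoided, because an undeterrable challenger will attack a resolved defender. The question is how much deterrence is possible without any other wars.

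**Proposition 8 (Deterrence at the Minimal Probability of War).** *In every protocol, the probability of war is at least $\mu_0(1-F(\bar v))$. The feasible ladder $V=\bar v\,b_T$ attains this bound, with or without commitment. Suppose further that resolve is verifiable, $\omega>0$, $\Delta>0$, $F(\bar v)<1$, and $F$ is strictly increasing on $[0,\bar v]$.*

- *(a) Every one-sided protocol that attains the bound gives the defender at least $F(\bar v)\,\mathbb E[\omega(b_T-b_0)]>0$ less than this ladder does.*
- *(b) No one-sided protocol maximizes $J$, for any $\kappa\ge0$.*

Table 1 shows the magnitudes when $\omega$ and $v$ are uniform on $[0,1]$, $p=1/2$, and $c_d=c_c=0.4$.

| Cap $T$ | Design | Needs verification | Defender payoff | Pr(war) |
|---|---|---|---|---|
| 0 | Sinking costs, least-cost separation | no | 0.018 | 0.040 |
| 0 | Rule of Sawada et al., negligible burn | yes | 0.146 | 0.040 |
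| 0.2 | Tying hands | no | 0.199 | 0.307 |
| 0.2 | Ladder equilibrium | no | 0.194 | 0.040 |
| 0.2 | Optimal protocol (Proposition 3) | yes | 0.338 | 0.040 |
| 0.4 | Tying hands | no | 0.374 | 0.182 |
| 0.4 | Ladder equilibrium (Proposition 6) | no | 0.402 | 0.040 |

*Table 1. Under tying hands, valuations above $23/110$ (for $T=0.2$) or $4/45$ (for $T=0.4$) choose $t=T$. The ladder in the fourth row has $V=12/35$ for $\omega\le0.7$ and $V=0.8$ above.*

## 8. Conclusion

Signaling divides a limited supply of deterrence among defender types, and audience costs determine the supply. With verifiable resolve, the best division is a ladder on which the challenger moves first. Its pattern of deterrence and war can be sustained without commitment. For burning money against a challenger whose valuation has a nonincreasing density, a law can improve on what equilibrium already allows only if it observes resolve. It may still help states coordinate on the right equilibrium.

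Two questions remain. First, with unverifiable resolve I have not found the exact optimum for intermediate caps outside Proposition 7, or for $T=0$ when $F$ is not concave and the hazard rate is not monotone. Second, the objective $J$ ignores the money that the challenger burns. A planner who counted it might choose a different protocol.

# Appendix

## A. Additional Model Details

Under *general payoffs*, $T=0$, the defender receives $w+(1-a)\delta-s$, and the challenger receives $a\,\alpha(v-r)-m$. Here $w,\delta,\alpha,r$ are any functions of $\omega$ such that $\delta\ge0$ is strictly increasing, $\alpha\in(0,1]$, and $r\ge0$ is nondecreasing and bounded. Set $\bar v=\sup r$. The payoffs in (1) with $T=0$ are a special case. Lemma 1 and Proposition 4(a) cover both specifications. All other results use (1).

Let $\ell(i,v)$ be the challenger's payoff from attacking type $i$ when $t=T$. This is its lowest attack payoff over $t\in[0,T]$. A *lower set* of types is an initial segment of $(0,1)$, and an *upper set* is the complement of one. Nonempty sets of either kind have positive mass.

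**Lemma 1.** *Consider the following conditions on a ladder $V$.*

- *(L1) $\mathbb E[\alpha(V-r)\mathbf 1_B]\ge0$ for every lower set $B$.*
- *(L2) $\mathbb E[(\ell(\cdot,v)-\alpha(v-V)_+)\mathbf 1_A]\le0$ for every upper set $A$ and every $v\ge0$.*
- *(L3) If $V(i)<z$ for some $i$, then $\ell(j,z)\ge0$ for some $j$.*

*Under (L1) and (L2), the conclusion of Proposition 2(a) holds. Under all three conditions, the ladder equilibrium of $V$ exists.*

*Proof.* By (L1), the toll in (4) is nonnegative. Also $m(0)=0$. After the challenger announces $z$ and burns $m(z)$, let the types in $A=\{V\ge z\}$ say "firm" and set $t=T$. Let the types in $B=\{V<z\}$ say "yield" and set $t=0$.

**Step 1** (Challenger). Suppose type $v$ announces $z$. If it attacks only after "yield," it earns

$$\mathbb E[\alpha(v-r)\mathbf 1_B]-m(z)=\mathbb E[\alpha(v-V)\mathbf 1_B].$$

If it never attacks, it earns $-m(z)\le0$. Both amounts are at most $\mathbb E[\alpha(v-V)_+\mathbf 1_B]$. Attacking after "firm" adds $\mathbb E[\ell(\cdot,v)\mathbf 1_A]$, which is at most $\mathbb E[\alpha(v-V)_+\mathbf 1_A]$ by (L2).

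No combination of an announcement and an attack rule therefore earns more than $\mathbb E[\alpha(v-V)_+]$. Announcing $v$ and attacking only after "yield" earns exactly this amount. This proves the claim for verifiable resolve.

**Step 2** (Beliefs). In the escalation game, types in $A$ also burn $\sigma(z)$, and types in $B$ burn nothing. After the opening move $(z,m(z))$, the defender believes that $v=z$. It treats any other opening move as the announcement $z=0$, so such moves cannot benefit the challenger.

After a prescribed defender signal, the challenger uses Bayes' rule. After any other signal, it believes that it faces the type $j$ in (L3) if $B\ne\emptyset$, and it keeps the prior if $B=\emptyset$. Every challenger type best responds. By Step 1 and (L3), type $z$ can break ties so that it refrains after the firm signal and, when $B\ne\emptyset$, attacks after every other signal.

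**Step 3** (Defender). If $B=\emptyset$, standing firm is free and deters, so it is optimal. Otherwise the firm signal, if there is one, gives the net payoff $\delta(i)-\sigma(z)$. Yielding gives zero, and any other signal gives at most zero. Since $\delta$ and $V$ are nondecreasing, $\delta\ge\sigma(z)$ on $A$ and $\delta\le\sigma(z)$ on $B$. ∎

**Lemma 2.** *Let $\rho\ge0$ be nondecreasing and integrable. A $\rho$-ladder exists. Every $\rho$-ladder $V$ is feasible, and $V\equiv\bar v$ if $\mu_T=1$. Moreover, let $y(i,v)\in[0,1]$ be such that $Z(v)=\mathbb E[\alpha y(\cdot,v)]$ is nonincreasing and*

$$\int_0^{\bar v}(Z(v)-p\Delta)_+\,dv\le c_c\mu_T. \tag{6}$$

*Then*

$$\int_0^{\bar v}\mathbb E[\alpha\rho\,y(\cdot,v)]\,dF(v)\le\mathbb E[\alpha\rho F(V)]. \tag{7}$$

*Proof.* **Step 1** (Existence). Let $V_\lambda^-(i)$ and $V_\lambda^+(i)$ be the smallest and largest maximizers in (5). Both are nondecreasing in $i$, because the maximand has increasing differences in $(\rho,z)$. Put $C^\pm(\lambda)=\int_0^{i^\dagger}\alpha V^\pm_\lambda\,di$.

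Since $\int_0^{i^\dagger}\alpha\,di=1-p\mu_T$, we have $C^+(0)=(1-p\mu_T)\bar v\ge c_c\mu_T$. Since $V^+_\lambda\le\rho/\lambda$, we have $C^+(\lambda)\to0$ as $\lambda\to\infty$. Take $\lambda=\sup\{\lambda':C^+(\lambda')\ge c_c\mu_T\}$. Limits of maximizers are maximizers, so Fatou's lemma gives

$$C^-(\lambda)\le c_c\mu_T\le C^+(\lambda).$$

Use $V_\lambda^-$ up to a rank $j$, use $V_\lambda^+$ from $j$ to $i^\dagger$, and use $\bar v$ above $i^\dagger$. This function is nondecreasing. The integral in (5) is continuous in $j$, so it equals $c_c\mu_T$ for some $j\in[0,i^\dagger]$.

**Step 2** (Feasibility). Bound $\min\{V,v\}$ by $V$ below $i^\dagger$ and by $v$ above it. This gives the first part of (3). The second follows from $\mathbb E[\alpha V]\ge c_c\mu_T$. If $\mu_T=1$, the integral condition forces $V=\bar v$ almost everywhere, and hence everywhere by monotonicity.

**Step 3** (Bound). Let $M(i)=\int_i^1\alpha\,dj$ and $\hat y(i,v)=\mathbf 1\{M(i)\le Z(v)\}$. For each $v$, the function $\hat y$ places the same $\alpha$-weighted mass $Z(v)$ on the highest types. Since $\rho$ is nondecreasing, $\mathbb E[\alpha\rho y]\le\mathbb E[\alpha\rho\hat y]$.

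Because $Z$ is nonincreasing, $\{v\le\bar v:\hat y(i,v)=1\}$ is an initial interval. Call its length $\hat V(i)$. The left side of (7) is then at most $\mathbb E[\alpha\rho F(\hat V)]$. By Fubini's theorem and (6),

$$\int_0^{i^\dagger}\alpha\hat V\,di=\int_0^{\bar v}(Z-p\Delta)_+\,dv\le c_c\mu_T.$$

Hence (5) gives

$$\int_0^{i^\dagger}\alpha\rho\,[F(\hat V)-F(V)]\,di\le\lambda\int_0^{i^\dagger}\alpha(\hat V-V)\,di\le0.$$

Above $i^\dagger$, we have $\hat V\le\bar v=V$. ∎

**Lemma 3.** *Let $T=0$ and let resolve be unverifiable. Let $\xi$ be a finitely supported random variable on $[0,\bar v]$ with mean $v_0$ and an atom at $\bar v$. Some one-sided protocol has an equilibrium in which unresolved types burn nothing, and unresolved and resolved types deter with the respective probabilities*

$$X_0=\frac{\mathbb E[F(\xi)(\bar v-\xi)]}{\bar v-v_0},\qquad X_1=\frac{\mathbb E[F(\xi)\xi]}{v_0}.$$

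*Without the atom, these probabilities can be approached arbitrarily closely.*

*Proof.* The defender privately reports whether it is resolved. The rule announces $z$ with probability $\Pr(\xi=z)\,z/v_0$ after the report "resolved," and with probability $\Pr(\xi=z)(\bar v-z)/(\bar v-v_0)$ otherwise.

Challenger $z$ is indifferent about attacking when the odds of resolve are $z/[(1-p)(\bar v-z)]$. The prior odds equal this expression at $v_0$. Under truthful reports, the posterior odds after the announcement $z$ therefore equal it at $z$. So the announcement $z$ deters with probability $F(z)$. Since $F$ is nondecreasing, $X_1\ge\mathbb E[F(\xi)]\ge X_0$.

Only the report "resolved" can produce the announcement $\bar v$. Burn money only after that announcement, in an amount that makes the expected cost of this report $(c_d/p)(X_1-X_0)$. Truthful reporting is then optimal, because $\delta\ge c_d/p$ exactly for resolved types.

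If $\xi$ has no atom at $\bar v$, mix it with a small weight on the distribution on $\{0,\bar v\}$ that has mean $v_0$. ∎

## B. Proofs

### Proof of Proposition 1

An attack always yields at least $(1-p)v-c_c$, which is positive for $v>\bar v$. Such challengers therefore attack with probability one.

Let $e(i,v)$ be the probability of war if $i$ is unresolved, and zero if $i$ is resolved. Define

$$y=x+pe\in[0,1],\qquad Z(v)=\mathbb E[\alpha y(\cdot,v)].$$

I use these objects in all later proofs. The defender keeps the object with probability $pb_0+\alpha y$, so challenger $v$ obtains it with probability $1-p\mu_0-Z(v)$.

Let $\Pi(v)$ be the challenger's equilibrium payoff. Type $v$ can copy the whole strategy of type $v'$, so

$$\Pi(v)\ge\Pi(v')+(v-v')\big(1-p\mu_0-Z(v')\big).$$

Thus $\Pi$ is convex and $Z$ is nonincreasing. Type $0$ can secure zero and cannot earn more. Therefore

$$\Pi(v)=(1-p\mu_0)v-\int_0^vZ(z)\,dz. \tag{8}$$

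Burning nothing and always attacking yields at least $(1-p\mu_T)v-c_c\mu_T$. Hence $\int_0^vZ\le c_c\mu_T+p\Delta v$, which implies (2) because $x\le y$. Since $Z$ is nonincreasing, taking $v$ at the end of the interval in $[0,\bar v]$ on which $Z>p\Delta$ also gives (6).

Finally, type $\bar v$ earns at most zero against a resolved defender, so $\Pi(\bar v)\le(1-\mu_0)\bar v$. By (8), $\int_0^{\bar v}Z\ge c_c\mu_0$. If $\Delta=0$, then $y=x$ for almost every type, and equality in (2) follows. ∎

### Proof of Proposition 2

I check the conditions of Lemma 1.

For (L1), if $B$ contains only unresolved types, the integrand is $V\ge0$. Otherwise its complement contains only resolved types, for whom $V-r\le0$. The expectation over $B$ is then at least $\mathbb E[\alpha V]-c_c\mu_0$, which is nonnegative by (3).

For (L2), first let $v\le\bar v$. The integrand equals $\min\{v,V\}\ge0$ where $b_T=0$, and it is nonpositive where $b_T=1$. If $A$ contains only types with $b_T=1$, the condition holds. Otherwise the complement of $A$ contains only types with $b_T=0$. The expectation over $A$ is then at most the expectation over all types, which is

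$$\mathbb E[\alpha\min\{V,v\}]-c_c\mu_T-p\Delta v\le0.$$

For $v\ge\bar v$, the integrand has slope $1-pb_T-\alpha\le0$ in $v$, so the inequality persists.

For (L3), if $\mu_T<1$, take any $j$ with $b_T(j)=0$. If $V\equiv\bar v$, then $z>\bar v$ and any $j$ works. ∎

### Proof of Proposition 3

The index equals $\omega+b_0(c_d+\kappa)/(1-p)$, so it is nondecreasing. In any protocol, type $i$ earns at most $w+\delta X$, and the probability of war is at least $\mathbb E[b_0(1-X)]$. Hence

$$J\le J_0+\mathbb E[\alpha\rho X]\le J_0+\int_0^{\bar v}\mathbb E[\alpha\rho y]\,dF\le J_0+\mathbb E[\alpha\rho F(V)]. \tag{9}$$

The second inequality holds because $x\le y$ and challengers above $\bar v$ attack. The third is Lemma 2, whose hypotheses were verified in the proof of Proposition 1.

By Lemma 2, $V$ is feasible, so Proposition 2(a) attains the bound. Also by Lemma 2, either $\mu_T<1$ or $V\equiv\bar v$, so Proposition 2(b) applies. ∎

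### Proof of Proposition 4

For part (a), use general payoffs and fix an equilibrium of a protocol. Let $S(i)\ge0$ be the expected amount that type $i$ burns. Optimality requires

$$\delta(i)X(i)-S(i)\ge\delta(i)X(j)-S(j)\qquad\text{for all }i,j.$$

Average $x(i,\cdot)$ and $S(i)$ over types with the same valuation. This preserves these inequalities and $Z=\mathbb E[\alpha x]$. Since $\delta$ is strictly increasing in $\omega$, the function $X$ is now nondecreasing. Challengers above $\bar v$ attack, so $X\le F(\bar v)$ almost everywhere, and hence everywhere.

**Step 1** (A budget for each upper set). As in the proof of Proposition 1, $\Pi$ is convex with slope $\mathbb E[\alpha]-Z$. Always attacking gives $\Pi(\bar v)\ge\mathbb E[\alpha(\bar v-r)]$. No challenger can beat free full information, so $\Pi(z)\le\mathbb E[\alpha(z-r)_+]$. Thus, for $z\le\bar v$,

$$\int_z^{\bar v}Z\,dv=(\bar v-z)\mathbb E[\alpha]-\Pi(\bar v)+\Pi(z)\le\mathbb E[\alpha(r-z)_+].$$

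Let $R(i)=\int_0^{\bar v}x(i,v)\,dv$. Given an upper set $A$, choose $z\in[0,\bar v]$ such that $r\ge z$ on $A$ and $r\le z$ off $A$. Then

$$\mathbb E[\alpha R\mathbf 1_A]\le z\,\mathbb E[\alpha\mathbf 1_A]+\int_z^{\bar v}Z\,dv\le\mathbb E[\alpha r\mathbf 1_A]. \tag{10}$$

**Step 2** (Sure cutoffs). Let $\hat V(i)=\min\{z\ge0:F(z)\ge X(i)\}$. This is a ladder. Since $F$ has a nonincreasing density on $[0,\bar v]$, for almost every $i$,

$$X(i)=\int_0^{\bar v}x(i,v)\,dF(v)\le F(R(i)).$$

Thus $\hat V\le R$ almost everywhere, and (10) holds with $\hat V$ in place of $R$.

**Step 3** (Spending the slack). By continuity, there is $z_0\in[0,\bar v]$ such that $V=\max\{\hat V,z_0\}$ satisfies $\mathbb E[\alpha V]=\mathbb E[\alpha r]$. Let $\Psi(j)=\int_0^j\alpha(V-r)\,di$, so that $\Psi(0)=\Psi(1)=0$. Let $j_0$ be the mass of $\{\hat V<z_0\}$.

For $j\ge j_0$, Step 2 gives $\Psi(j)=\int_j^1\alpha(r-\hat V)\,di\ge0$. Below $j_0$, the integrand $\alpha(z_0-r)$ can change sign only from positive to negative. Hence $\Psi\ge\min\{\Psi(0),\Psi(j_0)\}\ge0$ there. This proves (L1).

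The integrand in (L2) is $\alpha(\min\{v,V\}-r)\le\alpha(V-r)$, so (L2) follows from (L1) and $\Psi(1)=0$. If $\{V<z\}$ is nonempty, (L1) shows that it contains a type $j$ with $r(j)\le V(j)<z$. This gives (L3).

By Lemma 1, the ladder equilibrium of $V$ exists. In it, type $i$ deters with probability $F(V(i))\ge X(i)$.

**Step 4** (Payoffs). For $d\ge0$, define $u(d)=\sup_j\{dX(j)-S(j)\}$. This function is convex and Lipschitz, and $u(0)\le0$. The net payoff of type $j$ in the protocol is $u(\delta(j))$, and $X(j)$ is a subgradient of $u$ at $\delta(j)$.

Fix $i$. For $d<\delta(i)$, let $L(d)=\inf\{V(j):\delta(j)>d\}$. Wherever $u'(d)$ exists, it is at most $X(j)\le F(V(j))$ for every $j$ with $\delta(j)>d$. Hence $u'(d)\le F(L(d))$. Moreover, $v\le L(d)$ implies both $v\le V(i)$ and $\sigma(v)\le d$. Therefore

$$
u(\delta(i))\le\int_0^{\delta(i)}\Pr\big(v\le V(i),\ \sigma(v)\le d\big)\,\mathrm dd
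=\int_0^{V(i)}\big(\delta(i)-\sigma(v)\big)\,dF(v).
$$

The right side is the net payoff of type $i$ in the ladder equilibrium. This proves (a).

**Step 5** (Converse). If $F$ is not concave, there is a two-point random variable $\xi\ge0$ with $\mathbb E[F(\xi)]>F(\mathbb E[\xi])$. Fix $p$ and $c_d$. For large $c_c$, choose $\mu_0$ so that $v_0=\mathbb E[\xi]$. As $c_c\to\infty$, we have $\bar v\to\infty$, and the expression for $X_0$ in Lemma 3 tends to $\mathbb E[F(\xi)]$.

So for some $c_c$, Lemma 3 gives a protocol with $X_0>F(v_0)$. It works for any two valuations $\omega^L<c_d/p<\omega^H$. Write $\delta_L<\delta_H$ for their gains from deterrence. Both types have net payoff at least $\delta_LX_0$, since both can report "unresolved."

Now take any equilibrium of the escalation game, and condition on the challenger's opening move. By Bayes' rule, the low type sends with positive probability a signal after which the probability of resolve is at most $\mu_0$. Every challenger above $v_0$ attacks after such a signal. The low type uses only optimal signals, so its conditional net payoff is at most $\delta_L\Pr(v\le v_0\mid\text{opening move})$. Averaging bounds its net payoff by $\delta_LF(v_0)$.

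The low type can imitate the high type, so the high type's net payoff is at most $\delta_LF(v_0)+\delta_H-\delta_L$. Choose both valuations close enough to $c_d/p$ that $\delta_H-\delta_L<\delta_L(X_0-F(v_0))$. Then both types strictly prefer the protocol. ∎

### Proof of Proposition 5

**Step 1** (Payoff formula, for any $T$). This step follows Myerson (1981). Let $U(\omega)$ be the defender's equilibrium payoff, and let $Y=\int y\,dF$. A type can copy another type's plan and fighting behavior. Hence $U$ is convex with slope $pb_0+\alpha Y$, the probability of keeping the object. Also $U(0+)\le0$, because $U(\omega)\le\omega$. Integrating by parts and using $\mathbb E[pb_0h]=\mathbb E[w]$ gives

$$\mathbb E[U]=U(0+)+\mathbb E[w]+\mathbb E[\alpha hY]. \tag{11}$$

**Step 2** (Upper bound). With $T=0$, we have $Y=X$, and $X$ is nondecreasing. Let $Z_1(v)=\mathbb E[\alpha b_0x(\cdot,v)]$. Since $h$ is nonincreasing, $h_0\ge h_1$. Chebyshev's integral inequality, applied separately to resolved and unresolved types, gives

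$$\mathbb E[\alpha hX]\le\int_0^{\bar v}\big[h_0Z(v)-(h_0-h_1)Z_1(v)\big]\,dF(v). \tag{12}$$

Because $m\ge0$,

$$\Pi(v)\le\mathbb E[\alpha(v-r)]-vZ(v)+\bar vZ_1(v).$$

By (8) and the equality in Proposition 1, $\Pi(v)=\mathbb E[\alpha(v-r)]+\int_v^{\bar v}Z$. Hence $\bar vZ_1(v)\ge vZ(v)+\int_v^{\bar v}Z$.

Since $Z$ is nonincreasing and at most $1-p\mu_0$, there is a random variable $\xi$ on $[0,\bar v]$ such that $Z(v)=(1-p\mu_0)\Pr(\xi>v)$ outside a countable set. Its mean is $v_0$. Outside that set, the last inequality reads

$$\bar vZ_1(v)\ge(1-p\mu_0)\,\mathbb E[\xi\mathbf 1\{\xi>v\}].$$

Substituting into (12) bounds $\mathbb E[\alpha hX]$ by $(1-p\mu_0)\mathbb E[\Phi(\xi)]$, which is at most $(1-p\mu_0)\operatorname{cav}\Phi(v_0)$.

**Step 3** (Attainment). The protocol in Lemma 3 has $U(0+)=0$. By (11), its net payoff is

$$h_0(1-\mu_0)X_0+h_1(1-p)\mu_0X_1=(1-p\mu_0)\mathbb E[\Phi(\xi)].$$

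Apply Lemma 3 to a random variable with at most two values that attains $\operatorname{cav}\Phi(v_0)$. This approaches the bound.

If $F$ is concave on $[0,\bar v]$, then so is $\Phi$, as the product of a nondecreasing concave function and a nonnegative, nonincreasing affine one. Silence gives the net payoff $F(v_0)\mathbb E[\alpha h]=(1-p\mu_0)\Phi(v_0)$, so it is optimal. ∎

### Proof of Proposition 6

By Lemma 2, $V\equiv\bar v$ is feasible. From (4), $m(v)=\sigma(v)=0$ for $v\le\bar v$, and $m(v)=(1-\mu_0)\bar v$ for $v>\bar v$. Proposition 2(b) gives the equilibrium. Its probability of war is $\mu_0(1-F(\bar v))$.

In any protocol, $X\le F(\bar v)$ almost everywhere by Proposition 1. So almost every type earns at most $w+\delta F(\bar v)$, and war has probability at least $\mu_0(1-F(\bar v))$. ∎

### Proof of Proposition 7

The probability of war is $\mu_0-\mathbb E[b_0X]+\int\mathbb E[e]\,dF$. For resolved types, $X=Y$ and $\alpha=1-p$. Thus (11) gives

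$$J=U(0+)+J_0+\mathbb E[\alpha\rho Y]-\kappa\int\mathbb E[e]\,dF.$$

For $v>\bar v$, we have $\alpha\rho y=phe$ for almost every type. Applying (7) to $v\le\bar v$ yields

$$J\le J_0+\mathbb E[\alpha\rho F(V)]+\int_{v>\bar v}\mathbb E[(ph-\kappa)e]\,dF. \tag{13}$$

The ladder equilibrium exists by Lemma 2 and Proposition 2(b). It has $e=0$ and $U(0+)=0$, so it attains $J_0+\mathbb E[\alpha\rho F(V)]$.

In any protocol, $e$ vanishes unless $(c_d-T)/p\le\omega<c_d/p$. The last term in (13) is therefore nonpositive under each of the three stated conditions. In general it is at most $(1-F(\bar v))\,p\int(1-G(\omega))\,d\omega$, where the integral runs over that range of valuations. The range has length at most $T/p$, and $1-G\le\mu_T$ on it. This gives the stated bound. ∎

### Proof of Proposition 8

The lower bound was shown in the proof of Proposition 6. For $V=\bar v\,b_T$ and $v\le\bar v$,

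$$\mathbb E[\alpha\min\{V,v\}]=(1-p)\mu_Tv+p\Delta v,$$

which implies both parts of (3). Proposition 2 applies, and war occurs only between resolved defenders and challengers above $\bar v$.

**Step 1** (One-sided protocols without unresolved wars). Take a one-sided protocol in which unresolved types fight with probability zero. The audience cost is independent of $v$, and challengers above $\bar v$ have positive mass and always attack. So $b_t=b_0$ almost surely. Always attacking then yields $(1-p\mu_0)v-c_c\mu_0$, and (8) gives

$$\int_0^{\bar v}Z\,dv\le c_c\mu_0. \tag{14}$$

**Step 2** (Part a). If the probability of war is minimal, Step 1 applies. In addition, resolved types deter $F$-almost every $v\le\bar v$. Since $F$ is strictly increasing and $Z$ is nonincreasing, $Z\ge(1-p)\mu_0$ throughout $(0,\bar v)$. By (14) and monotonicity, equality holds there.

Resolved types thus account for all of $Z$, and unresolved types are attacked almost surely. The defender earns at most $\mathbb E[w]+F(\bar v)\mathbb E[\delta b_0]$. The ladder gives $\mathbb E[w]+F(\bar v)\mathbb E[\delta b_T]$, and $\delta=\omega$ for unresolved types.

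**Step 3** (Part b). Suppose a one-sided protocol is optimal. The first inequality in (9) is then an equality. Unresolved types earn less than $w=0$ from war, so they fight with probability zero, and (14) holds.

Let $\rho$ be the index in Proposition 3, and let $V^0$ be a $\rho$-ladder for the cap $T=0$. Lemma 2 with that cap gives $J\le J_0+\mathbb E[\alpha\rho F(V^0)]$. We have

$$\mathbb E[\alpha V^0]=c_c\mu_0<c_c\mu_T\le\bar v\,\mathbb E[\alpha].$$

So for some $z\le\bar v$, the ladder $V=\max\{V^0,z\}$ satisfies $\mathbb E[\alpha V]=c_c\mu_T$. It is feasible under the actual cap. Since $\rho>0$ and $F$ is strictly increasing, it yields a strictly higher value of $J$, a contradiction. ∎
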